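\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\sem}[2]{[\![#1]\!]_{#2}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

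\begin{document}

\title{A Short Proof of Well-Posedness and Regularity for the\\ Heat Equation with Robin Boundary Conditions in a Wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer proved well-posedness and higher regularity in power-weighted Sobolev spaces for the Robin heat equation in an infinite planar wedge. We give a short, self-contained proof of both results. The resolvent problem is solved by one application of the Lax--Milgram theorem in $H^1$, with a weight that is flattened at the length scale of the resolvent parameter. All higher estimates follow from a single recursion. Three of the original assumptions on the data turn out to be unnecessary.
\end{abstract}

\section{Introduction}

Let $\Omega=\{r(\cos\phi,\sin\phi): r>0,\ 0<\phi<\theta\}$ with $\theta\in(0,2\pi)$, let $\Gamma:=\p\Omega\setminus\{0\}$, and let $\nu$ be the exterior unit normal. Given $\gamma>0$ and data $F$, $G$, we study
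\begin{equation}\label{bvp}
\left\{\begin{aligned}
\p_tU-\Delta U&=F&&\text{in }\R_+\times\Omega,\\
\gamma U+\p_\nu U&=G&&\text{on }\R_+\times\Gamma,\\
U|_{t=0}&=0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The weighted theory of corner problems goes back to Kondrat'ev \cite{Kon67}; see \cite{Gri85,KMR97} for elliptic problems and \cite{CLW25,GSV96,Naz01} for the heat equation and its resolvent under scaling invariant boundary conditions. Robin conditions in an angle were studied by Solonnikov and Frolova \cite{SF91}. The work closest to ours is that of Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer \cite{BGK25}, who established regularity of arbitrary order for \eqref{bvp} with the weight $r^{-\alpha}$, $\alpha\in(-1,0)$. We know of no other proof of their theorems.

After a Laplace transform in time, \eqref{bvp} becomes a resolvent problem with parameter $\mu$. In \cite{BGK25} it is solved by a variational formulation of second order. Two auxiliary test function problems show that the variational solution satisfies the equations, and weighted estimates are derived afterwards. The expansion at the tip is then obtained from residues of a Green's function and a separate resolvent problem for polynomials. The test function method is also used for Stokes flow in \cite{BGK24,GKL26}.

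\medskip

For \eqref{bvp} these steps can be avoided. Our proof rests on two observations.

First, the usual weak formulation suffices. Testing with $r^{-2\alpha}\overline u$ produces a negative term twice as large as Hardy's inequality can absorb. However, after rescaling to $|\mu|=1$, the flattened weight $w=(4+r)^{-\alpha}$ satisfies $|\nabla w|\le w/4$, so conjugation by $w$ preserves coercivity in $H^1(\Omega)$. The weights $w$ and $r^{-\alpha}$ are comparable away from the tip, and near the tip Sobolev's embedding makes up the difference. This gives existence and the weighted estimate at once, with no unweighted assumption on the data.

Second, we measure regularity in spaces $X^k$ in which the expansion at the tip is not cut off. A weak solution of the Neumann problem with data of order $k$ lies in $X^{k+2}$, by a cosine expansion in the angle. This statement involves neither $\mu$ nor $\gamma$, and it yields all higher estimates by induction.

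Conjugation with a slowly varying weight is the classical device of Combes and Thomas, Agmon, and Davies \cite{CT73,Agm82,Dav87}. A multiplier comparable to $w^2$ already appears in \cite[Section~3.3]{BGK25}, where it serves to estimate a solution constructed beforehand. The function spaces, and the idea of iterating the Neumann estimate with the lower order terms as data, are also taken from \cite{BGK25}. The Neumann estimate is a variant of Kondrat'ev's theorem, and we prove it in full. We use no result of \cite{BGK25}, and no corner regularity theory.

\medskip

The spaces in the following statements are defined in Section~\ref{sec:def}. For $\ell\in\N_0$ and $\alpha_1>0$, the non-resonance condition on $\alpha\in(-1,0)$ is
\begin{equation}\label{nonres}
\theta|\alpha|\ge\alpha_1,\qquad \dist\big(\theta(\alpha+j),\pi\Z\big)\ge\alpha_1\quad\text{for }j=1,\dots,\ell+1.
\end{equation}

\begin{theorem}[Well-Posedness]\label{thm:ex}
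Assume \eqref{nonres} with $\ell=0$, and let $\beta\ge\gamma^2/2$. For all
\[
F\in\mathbb F_0:=L^2_\beta(H^0_\alpha(\Omega)),\qquad
G\in\mathbb G_0:=L^2_\beta(H^{1/2}_\alpha(\Gamma))\cap H^{1/4}_{\beta,0}(H^0_\alpha(\Gamma)),
\]
problem \eqref{bvp} has exactly one solution in $\mathbb E:=H^1_{\beta,0}(H^0_\alpha(\Omega))\cap L^2_\beta(H^2_\alpha(\Omega))$, and
\[
\|U\|_{\mathbb E}+\gamma^{1/2}\|U\|_{H^{1/2}_{\beta,0}(H^0_\alpha(\Gamma))}\lesssim_{\alpha_1,\theta}\|F\|_{\mathbb F_0}+\|G\|_{\mathbb G_0}.
\]
\end{theorem}

\begin{theorem}[Higher Regularity]\label{thm:high}
Let $\ell\in\N$ and $\beta\ge\gamma^2/2$. Assume \eqref{nonres}, and that $j\theta\notin\pi\Z$ for $j=1,\dots,\ell$. For all
\[
F\in\mathbb F_\ell:=\bigcap_{j=0}^\ell H^{j/2}_{\beta,0}(H^{\ell-j}_\alpha(\Omega)),\qquad
G\in\mathbb G_\ell:=\bigcap_{j=0}^\ell H^{j/2}_{\beta,0}(H^{\ell-j+1/2}_\alpha(\Gamma))\cap H^{\ell/2+1/4}_{\beta,0}(H^0_\alpha(\Gamma)),
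\]
problem \eqref{bvp} has exactly one solution in $\mathbb E_{\ell+2}:=\bigcap_{j=0}^{\ell+2}H^{j/2}_{\beta,0}(H^{\ell+2-j}_\alpha(\Omega))$, and
\[
\|U\|_{\mathbb E_{\ell+2}}\lesssim_{\alpha_1,\theta,\ell}\|F\|_{\mathbb F_\ell}+\|G\|_{\mathbb G_\ell}.
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems~1.1 and~1.2]{BGK25}.\footnote{We refer to the arXiv version. There the spatial index in $\mathbb F_\ell$ is misprinted as $\ell-2$; the resolvent estimate from which the theorem is deduced has $\ell-j$.} The hypotheses there include \eqref{nonres} and $\pi/\theta\notin\Q$, and the latter implies our condition on $\theta$; a weakening of this kind is anticipated in a footnote of \cite{BGK25}. The constant there may depend on an upper bound $\alpha_0$ for $\ell+\alpha+1$, which leaves only finitely many $\ell$. We do not need the assumptions
\[
F\in H^{\alpha/2}_{\beta,0}(L^2(\Omega)),\qquad G\in H^{\alpha/2+1/4}_{\beta,0}(L^2(\Gamma))
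\]
of the first theorem, nor the assumption $G\in H^{\ell/2-1/4}_{\beta,0}(H^1_\alpha(\Gamma))$ of the second.
\end{remark}

Section~\ref{sec:pre} introduces the spaces. Section~\ref{sec:var} constructs a weak solution of the resolvent problem, and Section~\ref{sec:res} proves its regularity and deduces both theorems. The Neumann problem is treated in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Function Spaces}\label{sec:def}

Functions are complex valued. A function on $\Gamma$ is regarded as a $\C^2$-valued function of $r$, with one component for each ray. The Mellin and Laplace transforms are
\[
\widehat v(\lambda)=\frac1{\sqrt{2\pi}}\int_0^\infty r^{-\lambda}v(r)\,\frac{\mathrm dr}r,\qquad
\LL F(\mu)=\frac1{\sqrt{2\pi}}\int_\R e^{-\mu t}F(t)\dd t,
\]
understood on vertical lines in the sense of Plancherel's theorem. We put
\[
\sigma_s:=s+\alpha-1,\qquad \kappa_n:=n\pi/\theta,\qquad \QQ:=\{j+\kappa_n: j,n\in\N_0\},
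\]
and fix $\zeta\in\Cc([0,\infty))$ with $1_{[0,1]}\le\zeta\le1_{[0,2]}$.

\begin{definition}[Spaces in the wedge]
For $k\in\N_0$ and $s\ge0$ let
\[
\sem vk^2:=\sum_{m=0}^k\int_0^\theta\!\!\int_0^\infty\big|r^{-\sigma_k}(r\p_r)^{k-m}\p_\phi^mv\big|^2\,\frac{\mathrm dr}r\dd\phi,\qquad
[\psi]_s^2:=\int_{\Re\lambda=\sigma_{s+1/2}}|\lambda|^{2s}|\widehat\psi(\lambda)|^2\dd\Im\lambda .
\]
The spaces $\mathring H^k_\alpha(\Omega)$ and $\mathring H^s_\alpha(\Gamma)$ are the completions of $\Cc(\overline\Omega\setminus\{0\})$ and $\Cc(\Gamma)$ for the squared norms $\sum_{m\le k}\gamma^{2(k-m)}\sem vm^2$ and $\gamma^{2s}[\psi]_0^2+[\psi]_s^2$.

The space $\PP^k(\Omega)$ consists of the sums $\sum a_q(\phi)r^q$ over $q\in\QQ$, $q<\sigma_k$, with $a_q\in H^k(0,\theta)$. Its squared norm is $\sum\gamma^{2(\sigma_k-q)}\|a_q\|_{H^k}^2$. The space $\PP^s(\Gamma)$ is defined in the same way, with $a_q\in\C^2$ and with $\sigma_{s+1/2}$ in place of $\sigma_k$. Finally, as Hilbert direct sums,
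\[
H^k_\alpha(\Omega):=\mathring H^k_\alpha(\Omega)\oplus\zeta(\gamma r)\PP^k(\Omega),\qquad
H^s_\alpha(\Gamma):=\mathring H^s_\alpha(\Gamma)\oplus\zeta(\gamma r)\PP^s(\Gamma).
\]
\end{definition}

\begin{definition}[Spaces in time]
For a Hilbert space $\mathsf H$, $s\ge0$ and $\beta>0$, the space $H^s_{\beta,0}(\mathsf H)$ consists of all $F$ that vanish for $t<0$ and satisfy $e^{-\beta t}F\in H^s(\R;\mathsf H)$, with
\[
\|F\|^2_{H^s_{\beta,0}(\mathsf H)}:=\int_{\Re\mu=\beta}|\mu|^{2s}\|\LL F(\mu)\|_{\mathsf H}^2\dd\Im\mu .
\]
We abbreviate $L^2_\beta:=H^0_{\beta,0}$.
\end{definition}

By translation, mollification and truncation, $\Cc(\R_+;\mathsf H)$ is dense in $H^s_{\beta,0}(\mathsf H)$. Thus we recover the spaces of \cite{BGK25}.\footnote{As in \cite{BGK25}, the dependence on $\gamma$ is the one dictated by scaling. For $\gamma=1$ the time norm is written there with the equivalent multiplier $(|\mu|+1)^s$ and is evaluated on the line $\Re\mu=\beta$, with $\beta\ge1$. A literal reading of the weight $e^{-\beta t}$ printed there gives the line $\Re\mu=\beta/2$. We allow $\beta\ge\gamma^2/2$ to cover both readings.} The equations in \eqref{bvp} are required almost everywhere, the boundary condition in the sense of traces. The initial condition is part of $U\in H^1_{\beta,0}$.

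Replace $U,F,G$ by $U,\gamma^{-2}F,\gamma^{-1}G$ evaluated at $(t/\gamma^2,x/\gamma)$, and replace $(\gamma,\beta)$ by $(1,\beta/\gamma^2)$. This preserves \eqref{bvp} and multiplies every term of the asserted estimates by $\gamma^{-\ell-\alpha}$. \emph{From now on $\gamma=1$.} We fix $\ell\in\N_0$ and assume the hypotheses of the corresponding theorem. Implicit constants depend only on $\alpha_1$, $\theta$ and $\ell$.

\subsection{Spaces without Cut-Off}

Let $k\in\{0,\dots,\ell+2\}$ and $s\in\{0\}\cup\{\frac12,\frac32,\dots,\ell+\frac12\}$. With $\delta:=\alpha_1/\theta$, condition \eqref{nonres} gives
\begin{equation}\label{gap}
\delta-1\le\alpha\le-\delta,\qquad |\sigma_k|\ge\delta,\qquad \sigma_k-q\ge\delta\quad\text{for all }q\in\QQ\text{ with }q<\sigma_k.
\end{equation}
For the last inequality, write $\sigma_k-q=\alpha+j-\kappa_n$ with an integer $j\le\ell+1$; positivity forces $j\ge1$.

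In the variable $\tau=\ln r$, define the Kondrat'ev spaces
\[
K^k(\Omega):=\{v: e^{-\sigma_k\tau}v\in H^k(\R\times(0,\theta))\},\qquad
K^s(\Gamma):=\{\psi: e^{-\sigma_{s+1/2}\tau}\psi\in H^s(\R)\}.
\]
The Mellin transform on $\Re\lambda=\sigma$ is the Fourier transform of $e^{-\sigma\tau}v$. Hence
\begin{equation}\label{mellin}
\sem vk^2=\int_{\Re\lambda=\sigma_k}|\widehat v(\lambda,\cdot)|_{k,\lambda}^2\dd\Im\lambda,
\qquad\text{where}\quad |y|_{k,\lambda}^2:=\sum_{m=0}^k|\lambda|^{2(k-m)}\|y^{(m)}\|_{L^2(0,\theta)}^2 .
\end{equation}
By \eqref{gap} we have $|\lambda|\simeq1+|\Im\lambda|$ on the lines $\Re\lambda=\sigma_k$. So $\sem\cdot k$ and $[\cdot]_s$ are equivalent to the Sobolev norms in the definition of $K^k(\Omega)$ and $K^s(\Gamma)$, and we use them as norms on these spaces. Truncation and mollification in these coordinates show that $\mathring H^k_\alpha(\Omega)=\bigcap_{m\le k}K^m(\Omega)$ and $\mathring H^s_\alpha(\Gamma)=K^0(\Gamma)\cap K^s(\Gamma)$.

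We shall work in
\[
X^k:=K^k(\Omega)\oplus\PP^k(\Omega),\qquad Y^s:=K^s(\Gamma)\oplus\PP^s(\Gamma).
\]
The sums are direct, since the lowest power of a nonzero polynomial violates the weighted integrability at $r=0$. As $\sigma_1<0$, the spaces $X^0,X^1,Y^0,Y^{1/2}$ have no polynomial part, and
\begin{equation}\label{low}
\begin{aligned}
\|v\|_{X^0}&=\|r^{-\alpha}v\|_{L^2(\Omega)},&\qquad
\|v\|_{X^1}&\simeq\|r^{-\alpha}\nabla v\|_{L^2(\Omega)}+\|r^{-\alpha-1}v\|_{L^2(\Omega)},\\
\|\psi\|_{Y^0}&=\|r^{-\alpha}\psi\|_{L^2(\Gamma)},&
\|\psi\|_{Y^{1/2}}&\gtrsim\|r^{-\alpha-1/2}\psi\|_{L^2(\Gamma)} .
\end{aligned}
\end{equation}

\begin{lemma}[Comparison of norms]\label{lem:norms}
We have
\[
\|u\|_{X^k}\lesssim\|u\|_{H^k_\alpha(\Omega)}\lesssim\sum_{m=0}^k\|u\|_{X^m},\qquad
\|\psi\|_{Y^s}\lesssim\|\psi\|_{H^s_\alpha(\Gamma)},
\]
each inequality including the corresponding inclusion of spaces. For $k\le\ell$ the trace is bounded from $X^{k+1}$ to $Y^{k+1/2}$.
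\end{lemma}

\begin{proof}
By \eqref{gap}, the map $P\mapsto(1-\zeta)P$ is bounded from $\PP^k(\Omega)$ to $K^k(\Omega)$ and from $\PP^s(\Gamma)$ to $K^s(\Gamma)$. The identity $v+\zeta P=(v-(1-\zeta)P)+P$ therefore gives the first and the last inequality.

For the middle one, write $u=v_m+P_m\in K^m(\Omega)\oplus\PP^m(\Omega)$ for each $m\le k$. Then
\[
u-\zeta P_k=\zeta v_k+(1-\zeta)v_m+(1-\zeta)P_m .
\]
The functions $\zeta r^{k-m}$ and $1-\zeta$ are bounded together with their $\tau$-derivatives. Hence the right-hand side lies in $K^m(\Omega)$, with norm $\lesssim\|u\|_{X^k}+\|u\|_{X^m}$.

The last claim is the trace theorem on the strip $\R\times(0,\theta)$, together with $H^1(0,\theta)\subset C([0,\theta])$ for the polynomial part.
\end{proof}

\section{Variational Solution}\label{sec:var}

For $\Re\mu\ge\frac12$ we write $\rho:=|\mu|^{1/2}$ and consider
\begin{equation}\label{res}
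\mu u-\Delta u=f\quad\text{in }\Omega,\qquad u+\p_\nu u=g\quad\text{on }\Gamma.
\end{equation}
A \emph{weak solution} is a function $u\in H^1(\Omega)$ such that
\[
\int_\Omega\big(\mu u\overline\psi+\nabla u\cdot\nabla\overline\psi\big)\dd x+\int_\Gamma u\overline\psi\dd r
=\int_\Omega f\overline\psi\dd x+\int_\Gamma g\overline\psi\dd r
\qquad\text{for all }\psi\in\Cc(\overline\Omega\setminus\{0\}).
\]

Let $\Omega_1$ and $\Gamma_1$ be the parts of $\Omega$ and $\Gamma$ where $r<1$. Since $\Omega$ is a planar Lipschitz domain, $H^1(\Omega)$ embeds into $L^p(\Omega)$, and its traces into $L^p(\Gamma)$, for every $p\in[2,\infty)$. H\"older's inequality with $p=4/\delta$ gives
\begin{equation}\label{sob}
\|r^{\delta-1}z\|_{L^2(\Omega_1)}+\|r^{\delta-1/2}z\|_{L^2(\Gamma_1)}+\|z\|_{L^2(\Gamma)}\lesssim\|z\|_{H^1(\Omega)} .
\end{equation}

\begin{proposition}[Weighted weak solution]\label{prp:weak}
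Let $\Re\mu\ge\frac12$, $f\in X^0$ and $g\in Y^0\cap Y^{1/2}$. Then \eqref{res} has a weak solution $u\in X^0\cap X^1$ with
\begin{equation}\label{base}
\rho^2\|u\|_{X^0}+\rho\|u\|_{X^1}+\rho^{3/2}\|u\|_{Y^0}\lesssim\|f\|_{X^0}+\|g\|_{Y^{1/2}}+\rho^{1/2}\|g\|_{Y^0}.
\end{equation}
\end{proposition}

\begin{proof}
Replace $u,f,g$ by $u,\rho^{-2}f,\rho^{-1}g$ evaluated at $x/\rho$. The dilation multiplies $\sem\cdot k$ by $\rho^{-\sigma_k}$ and $[\cdot]_s$ by $\rho^{-\sigma_{s+1/2}}$. It therefore suffices to solve
\begin{equation}\label{scaled}
\omega u-\Delta u=f,\qquad \rho^{-1}u+\p_\nu u=g,\qquad \omega:=\mu/|\mu|,
\end{equation}
weakly, and to prove \eqref{base} with all powers of $\rho$ deleted.

Put $w:=(4+r)^{-\alpha}$ and $b:=\nabla w/w$, so that $|b|\le\frac14$. Substituting $u=z/w$ and $\psi=w\eta$ in the weak form of \eqref{scaled} leads to $B(z,\eta)=L(\eta)$, where
\begin{align*}
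B(z,\eta)&:=\int_\Omega\big(\omega z\overline\eta+(\nabla z-zb)\cdot(\nabla\overline\eta+\overline\eta b)\big)\dd x+\rho^{-1}\int_\Gamma z\overline\eta\dd r,\\
L(\eta)&:=\int_\Omega wf\overline\eta\dd x+\int_\Gamma wg\overline\eta\dd r .
\end{align*}
The form $B$ is bounded on $H^1(\Omega)$ because $\rho^{-1}\le\sqrt2$. Since $|\omega|=1$ and $\Re\omega>0$, we have $|\omega a+a'|\ge(a+a')/\sqrt2$ for $a,a'\ge0$. Thus
\[
|B(z,z)|\ge\tfrac1{\sqrt2}\|z\|_{H^1}^2-\tfrac12\|z\|_{L^2}\|\nabla z\|_{L^2}-\tfrac1{16}\|z\|_{L^2}^2\ge\tfrac13\|z\|_{H^1}^2 .
\]
For $r\ge1$ we have $w\lesssim r^{-\alpha}$. For $r<1$ we have $w\lesssim1$ and $r^\alpha\le r^{\delta-1}$, by \eqref{gap}. The Cauchy--Schwarz inequality and \eqref{low} give
\[
|L(\eta)|\lesssim\|f\|_{X^0}\big(\|\eta\|_{L^2(\Omega)}+\|r^{\delta-1}\eta\|_{L^2(\Omega_1)}\big)
+\|g\|_{Y^0}\|\eta\|_{L^2(\Gamma)}+\|g\|_{Y^{1/2}}\|r^{\delta-1/2}\eta\|_{L^2(\Gamma_1)} .
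\]
By \eqref{sob} and the Lax--Milgram theorem, there is $z\in H^1(\Omega)$ with $B(z,\cdot)=L$ and
\[
\|z\|_{H^1}\lesssim\|f\|_{X^0}+\|g\|_{Y^0}+\|g\|_{Y^{1/2}} .
\]
As $w\ge1$, the function $u:=z/w$ belongs to $H^1(\Omega)$, and it solves \eqref{scaled} weakly. From $r^{-\alpha}\le w$ and $w\nabla u=\nabla z-zb$ we see that $\|u\|_{X^0}$, $\|u\|_{Y^0}$ and $\|r^{-\alpha}\nabla u\|_{L^2}$ are $\lesssim\|z\|_{H^1}$. So is $\|r^{-\alpha-1}u\|_{L^2}$, by \eqref{sob}, since $r^{-\alpha-1}$ is at most $r^{\delta-1}$ for $r<1$ and at most $1$ for $r\ge1$. In view of \eqref{low}, this proves the estimate.
\end{proof}

\section{Resolvent Problem and Parabolic Equation}\label{sec:res}

\subsection{Uniqueness and Regularity for the Resolvent Problem}

\begin{lemma}[Uniqueness]\label{lem:uniq}
If $\Re\mu\ge\frac12$ and $u\in H^2_\alpha(\Omega)$ solves \eqref{res} with $f=0$ and $g=0$, then $u=0$.
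\end{lemma}

\begin{proof}
For $0<\varepsilon\le\frac12$ let $\chi(r):=\zeta(\varepsilon r)-\zeta(r/\varepsilon)\ge0$. Testing with $\chi\overline u$ and taking real parts gives
\[
\int_\Omega\chi|u|^2\dd x\lesssim I(\varepsilon)+I(1/\varepsilon),\qquad
I(R):=\int_0^\theta\!\!\int_R^{2R}|r\p_ru|\,|u|\,\frac{\mathrm dr}r\dd\phi .
\]
Write $u=v+\zeta P$ with $v\in K^1(\Omega)\cap K^2(\Omega)$ and $P\in\PP^2(\Omega)$. On $\{R<r<2R\}$, the $L^2(\frac{\mathrm dr}r\mathrm d\phi)$-norms of $v$ and $r\p_rv$ are $O(R^{\sigma_k})$ for both $k=1$ and $k=2$. Since $\sigma_1<0$, we get $I(R)\to0$ as $R\to\infty$. Moreover, $\sigma_2>0$, the exponents of $P$ are nonnegative, and those of $r\p_rP$ are positive. So as $R\to0$ the norm of $u$ stays bounded and that of $r\p_ru$ tends to zero, whence $I(R)\to0$. Fatou's lemma gives $u=0$.
\end{proof}

\begin{theorem}[Resolvent estimate]\label{thm:res}
Let $\Re\mu\ge\frac12$, and let $f\in H^k_\alpha(\Omega)$ and $g\in H^{k+1/2}_\alpha(\Gamma)$ for $k=0,\dots,\ell$. Then \eqref{res} has a unique solution $u\in H^2_\alpha(\Omega)$, and
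\begin{multline}\label{resest}
\sum_{j=0}^{\ell+2}\rho^j\|u\|_{H^{\ell+2-j}_\alpha(\Omega)}+\rho^{\ell+3/2}\|u\|_{H^0_\alpha(\Gamma)}\\
\lesssim\sum_{j=0}^\ell\rho^j\Big(\|f\|_{H^{\ell-j}_\alpha(\Omega)}+\|g\|_{H^{\ell-j+1/2}_\alpha(\Gamma)}\Big)+\rho^{\ell+1/2}\|g\|_{H^0_\alpha(\Gamma)} .
\end{multline}
\end{theorem}

\begin{proof}
Denote the right-hand side of \eqref{resest} by $\rho^\ell N$. By Lemma~\ref{lem:norms},
\[
\|f\|_{X^k}+\|g\|_{Y^{k+1/2}}\lesssim\rho^kN\quad(0\le k\le\ell),\qquad \rho^{1/2}\|g\|_{Y^0}\lesssim N.
\]
Let $u$ be the weak solution from Proposition~\ref{prp:weak}. We claim that
\begin{equation}\label{ind}
u\in X^k\quad\text{and}\quad\|u\|_{X^k}\lesssim\rho^{k-2}N\qquad(0\le k\le\ell+2).
\end{equation}
For $k=0,1$ this is \eqref{base}, which also bounds the boundary term on the left of \eqref{resest}. Suppose that \eqref{ind} holds for $k$ and $k+1$, where $k\le\ell$. Then $u$ is a weak solution of the Neumann problem with data $f-\mu u\in X^k$ and $g-u|_\Gamma\in Y^{k+1/2}$. Proposition~\ref{prp:neu} and the trace bound in Lemma~\ref{lem:norms} show that $u\in X^{k+2}$ solves \eqref{res} almost everywhere. Since $\rho\gtrsim1$, they also give
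\[
\|u\|_{X^{k+2}}\lesssim\|f\|_{X^k}+\|g\|_{Y^{k+1/2}}+\rho^2\|u\|_{X^k}+\|u\|_{X^{k+1}}+\|u\|_{X^0}\lesssim\rho^kN .
\]
This proves \eqref{ind}. Lemma~\ref{lem:norms} now yields $\|u\|_{H^k_\alpha(\Omega)}\lesssim\rho^{k-2}N$ for $k\le\ell+2$, which completes \eqref{resest}. Uniqueness is Lemma~\ref{lem:uniq}.
\end{proof}

\subsection{Proofs of the Main Theorems}

We use the Paley--Wiener theorem \cite[Theorem~1.8.3]{ABHN11}. It states that, for a Hilbert space $\mathsf H$, the Laplace transform is an isomorphism from $L^2_\beta(\mathsf H)$ onto the Hardy space of holomorphic functions $\{\Re\mu>\beta\}\to\mathsf H$ with uniformly bounded $L^2$-norms on vertical lines. By Plancherel's theorem, such a function converges in $L^2$ to its values on $\Re\mu=\beta$.

\begin{proof}[Proof of Theorems~\ref{thm:ex} and~\ref{thm:high}]
On compact subsets of $\overline\Omega\setminus\{0\}$, the norm of $H^2_\alpha(\Omega)$ controls the $H^2$-norm, so $\Delta$ and the boundary operator commute with $\LL$. Hence $U\in\mathbb E$ solves \eqref{bvp} if and only if $\LL U(\mu)$ solves \eqref{res} with data $\LL F(\mu),\LL G(\mu)$ for almost every $\mu$ with $\Re\mu=\beta$. Lemma~\ref{lem:uniq} gives uniqueness in $\mathbb E$, and thus in $\mathbb E_{\ell+2}\subset\mathbb E$.

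For existence, let $R(\mu)\colon H^0_\alpha(\Omega)\times H^{1/2}_\alpha(\Gamma)\to H^0_\alpha(\Omega)$ be the solution operator of \eqref{res}. By Theorem~\ref{thm:res} with $\ell=0$, it is uniformly bounded for $\Re\mu\ge\frac12$. Uniqueness gives
\[
R(\mu)(f,g)-R(\mu')(f,g)=(\mu'-\mu)\,R(\mu)\big(R(\mu')(f,g),0\big).
\]
So $R$ is continuous on this closed half-plane and holomorphic in its interior. Therefore
\[
u(\mu):=R(\mu)\big(\LL F(\mu),\LL G(\mu)\big)
\]
belongs to the Hardy space, and its boundary values are given by the same formula. It follows that $u=\LL U$ for some $U\in L^2_\beta(H^0_\alpha(\Omega))$. In particular, $U$ vanishes for $t<0$.

For almost every $\mu$ with $\Re\mu=\beta$, estimate \eqref{resest} applies to $u(\mu)$. By Pettis' theorem, $u$ is measurable with values in each $H^k_\alpha(\Omega)$, $k\le\ell+2$, since these separable Hilbert spaces embed continuously into $H^0_\alpha(\Omega)$. Squaring \eqref{resest} and integrating over the line, we obtain
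\[
\|U\|_{\mathbb E_{\ell+2}}+\|U\|_{H^{\ell/2+3/4}_{\beta,0}(H^0_\alpha(\Gamma))}\lesssim\|F\|_{\mathbb F_\ell}+\|G\|_{\mathbb G_\ell}.
\]
Thus $U\in\mathbb E$, and $U$ solves \eqref{bvp}. For $\ell\ge1$ this proves Theorem~\ref{thm:high}. For $\ell=0$ it proves Theorem~\ref{thm:ex}, because $|\mu|^{1/2}\lesssim|\mu|^{3/4}$ on the line.
\end{proof}

\appendix

\section{The Neumann Problem}\label{app}

Let $e_n$, $n\in\N_0$, be the orthonormal basis of $L^2(0,\theta)$ obtained by normalizing $\cos(\kappa_n\phi)$. Let $d$ be the minimum of $\delta$ and the numbers $\dist(j,\frac\pi\theta\Z)$, $1\le j\le\ell$. By hypothesis $d>0$, and $d$ depends only on $\alpha_1$, $\theta$ and $\ell$. Throughout, $0\le k\le\ell$.

\begin{lemma}[Angular problem]\label{lem:ode}
Let $0<\Re\lambda<\ell+1$ and $\dist(\Re\lambda,\frac\pi\theta\Z)\ge d$. For $\mathfrak f\in H^k(0,\theta)$ and $\mathfrak g=(\mathfrak g_0,\mathfrak g_1)\in\C^2$, the problem
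\[
-y''-\lambda^2y=\mathfrak f,\qquad -y'(0)=\mathfrak g_0,\qquad y'(\theta)=\mathfrak g_1
\]
has a unique solution, and $|y|_{k+2,\lambda}\lesssim|\mathfrak f|_{k,\lambda}+|\lambda|^{k+1/2}|\mathfrak g|$.
\end{lemma}

\begin{proof}
Since $\lambda^2$ is not a Neumann eigenvalue, there is a unique solution, and it depends continuously on $\lambda$ and the data. Testing with $e_n$ shows that the cosine coefficients satisfy
\[
(\kappa_n^2-\lambda^2)y_n=\mathfrak f_n+\mathfrak g_0e_n(0)+\mathfrak g_1e_n(\theta).
\]
We have $|\kappa_n+\lambda|\ge|\kappa_n-\lambda|\ge d$ and $\kappa_n+|\lambda|\le2|\kappa_n-\lambda|+2\Re\lambda$. Hence $|\kappa_n^2-\lambda^2|\gtrsim\kappa_n^2+|\lambda|^2$. Using Parseval's identity and $|\lambda|\ge d$, we find
\[
\|y'\|_{L^2}^2+|\lambda|^2\|y\|_{L^2}^2=\sum_n(\kappa_n^2+|\lambda|^2)|y_n|^2
\lesssim\sum_n\frac{|\mathfrak f_n|^2+|\mathfrak g|^2}{\kappa_n^2+|\lambda|^2}
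\lesssim\frac{\|\mathfrak f\|_{L^2}^2}{|\lambda|^2}+\frac{|\mathfrak g|^2}{|\lambda|}.
\]
Multiplying by $|\lambda|^{2k+2}$ bounds the terms $m=0,1$ of $|y|_{k+2,\lambda}^2$. The others follow successively from $y^{(m+2)}=-\lambda^2y^{(m)}-\mathfrak f^{(m)}$.
\end{proof}

\begin{proposition}[Regularity of weak solutions]\label{prp:neu}
Let $f\in X^k$ and $g\in Y^{k+1/2}$. Suppose that $u\in H^1(\Omega)\cap X^0$ satisfies
\begin{equation}\label{neuweak}
\int_\Omega\nabla u\cdot\nabla\overline\psi\dd x=\int_\Omega f\overline\psi\dd x+\int_\Gamma g\overline\psi\dd r
\qquad\text{for all }\psi\in\Cc(\overline\Omega\setminus\{0\}).
\end{equation}
Then $u\in X^{k+2}$, the equations $-\Delta u=f$ and $\p_\nu u=g$ hold almost everywhere, and
\[
\|u\|_{X^{k+2}}\lesssim\|f\|_{X^k}+\|g\|_{Y^{k+1/2}}+\|u\|_{X^0}.
\]
\end{proposition}

\begin{proof}
Put $\sigma:=\sigma_{k+2}\in(0,\ell+1)$.

\emph{Step 1: A particular solution.} We construct $v\in X^{k+2}$ with
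\begin{equation}\label{part}
-\Delta v=f,\qquad\p_\nu v=g,\qquad\|v\|_{X^{k+2}}\lesssim\|f\|_{X^k}+\|g\|_{Y^{k+1/2}} .
\end{equation}
Recall that $r^2\Delta=(r\p_r)^2+\p_\phi^2$, and that $r\p_\nu$ equals $-\p_\phi$ at $\phi=0$ and $\p_\phi$ at $\phi=\theta$. By linearity we may treat the regular parts and each monomial of the data separately.

If $f\in K^k(\Omega)$ and $g\in K^{k+1/2}(\Gamma)$, let $\widehat v(\lambda,\cdot)$ on $\Re\lambda=\sigma$ be the solution from Lemma~\ref{lem:ode} with $\mathfrak f=\widehat f(\lambda-2,\cdot)$ and $\mathfrak g=\widehat g(\lambda-1)$. The lemma applies by \eqref{nonres}. On this line $|\lambda|\simeq|\lambda-1|\simeq|\lambda-2|$, by \eqref{gap}. Integrating the squared estimate and using \eqref{mellin} gives $v\in K^{k+2}(\Omega)$ and \eqref{part}.

For a monomial $a_q(\phi)r^q$ of $f$, take $v=y(\phi)r^\lambda$, where $y$ solves the angular problem with $\lambda=q+2$ and $(\mathfrak f,\mathfrak g)=(a_q,0)$. For a monomial $a_qr^q$ of $g$, do the same with $\lambda=q+1$ and $(\mathfrak f,\mathfrak g)=(0,a_q)$. In both cases $\lambda=j+\kappa_n<\sigma$ with $1\le j\le\ell$. So Lemma~\ref{lem:ode} applies, $v\in\PP^{k+2}(\Omega)$, and \eqref{part} holds.

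\emph{Step 2: The difference is a polynomial.} The function $h:=u-v$ satisfies \eqref{neuweak} with zero data. Testing with $\chi(r)e_n(\phi)$, $\chi\in\Cc(\R_+)$, shows that its cosine coefficients solve $(r\p_r)^2h_n=\kappa_n^2h_n$. Therefore
\[
h_0=c_0+c_0'\ln r,\qquad h_n=c_nr^{\kappa_n}+c_n'r^{-\kappa_n}\quad(n\ge1).
\]
With respect to the measure $\frac{\mathrm dr}r\mathrm d\phi$, we have
\[
r\p_rh\in L^2(\{r<1\}),\qquad r^{-\sigma}h\in L^2(\{r>1\}).
\]
Indeed, both properties hold for $u\in H^1(\Omega)$ and for elements of $K^{k+2}(\Omega)$, since $\sigma>0$. They also hold for monomials with exponent in $[0,\sigma)$. The first property forces $c_n'=0$ for all $n$, and the second forces $c_n=0$ for $\kappa_n\ge\sigma$. Thus
\[
h=\sum_{\kappa_n<\sigma}c_nr^{\kappa_n}e_n\in\PP^{k+2}(\Omega).
\]
This function is harmonic with vanishing normal derivative, so $u=v+h\in X^{k+2}$ solves the equations. Finally, orthogonality gives
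\[
\|h\|_{X^{k+2}}\lesssim\|h\|_{L^2(\Omega\cap\{1<r<2\})}\lesssim\|u\|_{X^0}+\|v\|_{X^{k+2}},
\]
which together with \eqref{part} proves the estimate.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Agm82} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{ABHN11} W.~Arendt, C.~J.~K.~Batty, M.~Hieber and F.~Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{BGK25} M.~Bravin, M.~V.~Gnann, H.~Kn\"upfer, N.~Masmoudi, F.~B.~Roodenburg and J.~Sauer, Well-posedness and regularity of the heat equation with Robin boundary conditions in the two-dimensional wedge, \emph{Comm. Partial Differential Equations} 50 (2025), 1099--1134; arXiv:2411.04651.

\bibitem{BGK24} M.~Bravin, M.~V.~Gnann, H.~Kn\"upfer, N.~Masmoudi, F.~B.~Roodenburg and J.~Sauer, Well-posedness of the Stokes equations on a wedge with Navier-slip boundary conditions, arXiv:2407.15517.

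\bibitem{CLW25} P.~A.~Cioica-Licht, E.~Lorist and P.~T.~Werner, $H^\infty$-calculus for the Dirichlet Laplacian on conical domains, arXiv:2509.09519.

\bibitem{CT73} J.~M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{Dav87} E.~B.~Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{GSV96} M.~G.~Garroni, V.~A.~Solonnikov and M.~A.~Vivaldi, On the oblique derivative problem in an infinite angle, \emph{Topol. Methods Nonlinear Anal.} 7 (1996), 299--325.

\bibitem{GKL26} M.~V.~Gnann, H.~Kn\"upfer, K.~M.~Lam, N.~Masmoudi and J.~Sauer, Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip, arXiv:2611.22008.

\bibitem{Gri85} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

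\bibitem{Kon67} V.~A.~Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 209--292.

\bibitem{KMR97} V.~A.~Kozlov, V.~G.~Maz'ya and J.~Rossmann, \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}, American Mathematical Society, 1997.

\bibitem{Naz01} A.~I.~Nazarov, $L_p$-estimates for a solution to the Dirichlet problem and to the Neumann problem for the heat equation in a wedge with edge of arbitrary codimension, \emph{J. Math. Sci.} 106 (2001), 2989--3014.

\bibitem{SF91} V.~A.~Solonnikov and E.~V.~Frolova, A problem with the third boundary condition for the Laplace equation in a plane angle and its applications to parabolic problems, \emph{Leningrad Math. J.} 2 (1991), 891--916.

\end{thebibliography}

\end{document}
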